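\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ruletie}{$\mathcal{R}^\text{tie}_f$}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\title{\bf Weighted Fair Division with Matroid-Rank Valuations:\\ Short Proofs of Monotonicity and Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents who have unequal entitlements and matroid-rank valuations.
Suksompong and Teh proved that every weighted additive welfarist rule with a concave function and lexicographic tie-breaking is resource-, population-, and weight-monotone, group-strategyproof, and computable in polynomial time.
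We give a short, self-contained proof of this result in full.
Its main tool is an elementary lemma that merges two allocations into one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A rule for dividing scarce resources should be fair, and it should also respond sensibly when its input changes.
Nobody should suffer because more goods become available, because a competitor leaves, or because her own entitlement grows, and no group should profit from lying.
For indivisible goods, these requirements are demanding.
The \emph{maximum Nash welfare} rule has strong fairness guarantees under additive valuations \citep{CaragiannisKuMo19}, yet it violates resource- and population-monotonicity on that domain \citep{ChakrabortyScSu21}.

More can be achieved when every marginal value is $0$ or $1$.
For binary additive valuations, \citet{HalpernPrPs20} showed that maximum Nash welfare with lexicographic tie-breaking is group-strategyproof, and \citet{SuksompongTe22} obtained group-strategyproofness together with resource- and population-monotonicity for its weighted version.
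\citet{SuksompongTe23} then treated all \emph{matroid-rank} valuations and all rules \ruletie{} that maximize $\sum_i w_i f(v_i(A_i))$ with lexicographic tie-breaking, where $f$ is strictly increasing and concave.
They proved that each such rule is resource-, population-, and weight-monotone, group-strategyproof, and computable in polynomial time.
Besides weighted Nash welfare, the class contains the harmonic rules of \citet{MontanariScSu22}.

The proof of Suksompong and Teh is long.
It imports three lemmas on exchange graphs, two of which, due to \citet{BarmanVe22}, modify a pair of allocations simultaneously.
Nine separate claims deal with the possibility that $f(0)=-\infty$.
Population-monotonicity is deduced from the correctness of an algorithm, which in turn depends on resource-monotonicity and on three more lemmas.
How much of this is needed?

\subsection{Our Contributions}

We prove all five properties, with no additional hypothesis, from the basic properties of independent sets in a matroid.
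Our tool is Lemma~\ref{lem:merge}: one allocation can be modified so that every agent holds at least as many goods as in another, without any good becoming unallocated.
The lemma shows that \ruletie{} serves the agents greedily along a picking sequence that does not depend on their valuations (Lemma~\ref{lem:greedy}).
Concavity, and the tie-breaking for $f(0)=-\infty$, are dealt with once in setting up this sequence.
The rest goes as follows.
\begin{itemize}
\item Resource- and population-monotonicity (Theorems~\ref{thm:resource} and~\ref{thm:population}) are two cases of a single comparison, which takes one application of Lemma~\ref{lem:merge}.
\item Group-strategyproofness (Theorem~\ref{thm:gsp}) also takes one application.
We look at the first turn at which the truthful and the manipulated outcomes differ.
Serving this turn costs the coalition at most one good, and each of its members has a good to spare.
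\item The algorithm (Theorem~\ref{thm:algo}) follows the picking sequence, using the classical augmentation step for matroid partition, which we prove for completeness.
This is the only place where an exchange graph appears, and no other result depends on it.
\end{itemize}
Weight-monotonicity for every strictly increasing $f$ (Theorem~\ref{thm:weight}) already had an elementary proof in the work of \citet{SuksompongTe23}, and we only condense their argument.

\subsection{Further Related Work}

The ingredients of our proof have a long history.
Lemma~\ref{lem:merge} can be deduced from the matroid version of the Mendelsohn--Dulmage theorem due to \citet{KunduLa73}.
We prove it directly, with the potential that \citet{ViswanathanZi23a} used to construct transfer paths; see also \citet{BabaioffEzFe21} and \citet{BenabbouChIg21}.
Lemma~\ref{lem:greedy} is a form of the optimality of the greedy algorithm on matroids and polymatroids \citep{Gale68,FedergruenGr86}, and our comparison of instances is modeled on the substitutability of greedy choice in a matroid \citep{Fleiner01}.
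Our contribution is to organize these ideas so that the monotonicity and incentive properties come directly from the same short lemma.

The resulting algorithm is essentially the \emph{General Yankee Swap} of \citet{ViswanathanZi23b}, who established its optimality for a range of objectives and its individual strategyproofness.
Its augmentation step goes back to \citet{Edmonds65} and \citet{Knuth73}.
\citet{ChakrabortyScSu21} connected picking sequences with monotonicity under additive valuations; there an agent picks a good at her turn, whereas here she asks for a unit of utility.
In the unweighted matroid-rank setting, group-strategyproofness is due to \citet{BarmanVe22}.
More recently, \citet{BrandlSuTe26} used strategyproofness and resource-monotonicity in characterizations of maximum Nash welfare for binary valuations.
We know of no earlier simplification of the proof of \citet{SuksompongTe23}.

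\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} specifies agents $N=\{1,\dots,n\}$, a set $G$ of $m$ goods, and for each agent~$i$ a weight $w_i>0$ and a valuation $v_i$ on the subsets of $G$.
All valuations, whether true or reported, are \emph{matroid-rank}: $v_i$ is submodular, $v_i(\emptyset)=0$, and every marginal value is $0$ or $1$.
We abbreviate $X\cup\{g\}$ and $X\setminus\{g\}$ to $X+g$ and $X-g$.
A bundle $X$ is \emph{independent} for~$i$ if $v_i(X)=|X|$.
We use the following basic facts \citep[Ch.~39]{Schrijver03}.
Subsets of independent bundles are independent, and $v_i(X)$ is the largest size of an independent subset of $X$.
Moreover, the \emph{augmentation property} holds: if $X$ and $Y$ are independent and $|X|<|Y|$, then $X+g$ is independent for some $g\in Y\setminus X$.

An \emph{allocation} $\cA=(A_1,\dots,A_n)$ consists of disjoint bundles, which need not cover $G$.
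It is \emph{non-redundant} if each $A_i$ is independent for $i$, and in that case it \emph{realizes} the vector $(|A_1|,\dots,|A_n|)$.
A vector $z\in\mathbb{Z}_{\ge0}^N$ is \emph{feasible} if some allocation gives each agent $i$ a value of at least $z_i$.
By discarding goods from this allocation, we obtain one that realizes $z$.
Thus the feasible vectors are exactly the utility vectors of allocations, and any nonnegative integer vector below a feasible one is feasible.
We write $e_i$ for the $i$th unit vector, $|z|$ for $\sum_i z_i$, and $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.

The rule of \citet{SuksompongTe23} can be stated in terms of utility vectors.

\begin{definition}[\ruletie{}]
\label{def:rule}
Let $f:\mathbb{Z}_{\ge0}\to[-\infty,\infty)$ be strictly increasing.
For a vector $z$, let $P(z)=\{i\in N: f(z_i)\ne-\infty\}$.
Rank vectors by the following criteria, each of which breaks the ties left by the previous ones:
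\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a larger $|P(z)|$;
\item a set $P(z)$ with lexicographically lower indices;
\item a larger \emph{welfare} $\sum_{i\in P(z)}w_i f(z_i)$;
\item a lexicographically larger $z$.
\end{enumerate}
The \emph{outcome} of an instance is its highest-ranked feasible vector.
The rule \ruletie{} returns an arbitrary non-redundant allocation that realizes the outcome.
\end{definition}

Criteria (i) and (ii) matter only if $f(0)=-\infty$.
Except in Theorem~\ref{thm:weight}, we assume that $f$ is \emph{concave}, i.e., that $f(k)-f(k-1)$ is nonincreasing in $k\ge1$.
For running times, a value query and a comparison of two numbers of the form $w_i(f(k)-f(k-1))$ each count as one step.

\subsection{Merging Allocations and Taking Turns}

We begin with our main tool.

\begin{lemma}
\label{lem:merge}
Let $\cA$ and $\cB$ be non-redundant allocations realizing $a$ and $b$, respectively.
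Then some non-redundant allocation $\cD$ allocates every good that $\cB$ allocates and realizes a vector $d$ with $a\le d\le a\vee b$.
In particular, $|d|\ge|b|$.
\end{lemma}

\begin{proof}
Start with $\cD=\cB$.
While some agent $i$ has $|D_i|<a_i$, choose $g\in A_i\setminus D_i$ such that $D_i+g$ is independent, and give $g$ to $i$, taking it from its current owner if it has one.
The bundles stay independent, allocated goods stay allocated, and $D_i$ grows only when its size is below $a_i$.
The good $g$ enters $D_i\cap A_i$, and it leaves no set $D_j\cap A_j$ because the bundles of $\cA$ are disjoint.
Hence $\sum_j|D_j\cap A_j|$ increases at each step, and the process stops.
\end{proof}

Next, we define the picking sequence.
For $i\in N$ and $1\le k\le m$, call the pair $(i,k)$ a \emph{turn} of agent~$i$, and call $w_i(f(k)-f(k-1))\in(0,\infty]$ its \emph{gain}.
Number the turns $1,\dots,nm$ in nonincreasing order of gain, breaking ties in favor of smaller $i$ and then smaller $k$.
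This order does not depend on the valuations.
By concavity, the turns of each agent $i$ appear in the order $(i,1),\dots,(i,m)$.

\begin{lemma}
\label{lem:prefer}
The vector $z+e_i$ is ranked above $z$.
So is $z+e_i-e_j$, provided that $i\ne j$ and the turn $(i,z_i+1)$ precedes the turn $(j,z_j)$.
\end{lemma}

\begin{proof}
Adding $e_i$ either enlarges $P(z)$, or preserves it and raises the welfare.
For the second statement, the gain of $(i,z_i+1)$ is at least that of $(j,z_j)$, with equality only if $i<j$.
If only the first gain is infinite, then $P(z)$ grows.
If both are infinite, then $i$ replaces $j>i$ in $P(z)$.
If both are finite, then $P(z)$ is preserved, and either the welfare rises, or it stays the same and (iv) applies because $i<j$.
\end{proof}

Say that a vector $z$ \emph{serves} the turn $(i,k)$ if $z_i\ge k$.
Let $c^t_i$ be the number of turns of agent $i$ among the first $t$ turns, and for feasible $z$ put
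\[
z^t=z\wedge c^t .
\]
Then $z^0=0$ and $z^{nm}=z$.
If turn $t$ belongs to agent $i$, then $z^t=z^{t-1}+e_i$ when $z$ serves this turn, and $z^t=z^{t-1}$ otherwise.
The next lemma says that the outcome serves as many of the first $t$ turns as possible, for all $t$ at once.

\begin{lemma}
\label{lem:greedy}
Let $x$ be the outcome of an instance.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item For every $t$, each feasible vector $z\le c^t$ satisfies $|z|\le|x^t|$.
\item If turn $t$ belongs to agent $i$, then $x$ serves it if and only if $x^{t-1}+e_i$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $|z|>|x^t|$.
Lemma~\ref{lem:merge} with $(a,b)=(x^t,z)$ gives a feasible vector that lies between $x^t$ and $c^t$ and differs from $x^t$.
Hence $x^t+e_i$ is feasible for some agent $i$ with $x^t_i<c^t_i$, that is, with $x_i<c^t_i$.

Now apply Lemma~\ref{lem:merge} with $(a,b)=(x^t+e_i,x)$.
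We get a feasible $d$ with $x^t+e_i\le d\le x+e_i$ and $|d|\ge|x|$.
So either $d=x+e_i$, or $d=x+e_i-e_j$ for some $j\ne i$ with $x_j>c^t_j$.
In the latter case, $(i,x_i+1)$ is among the first $t$ turns and $(j,x_j)$ is not.
In both cases, $d$ is ranked above $x$ by Lemma~\ref{lem:prefer}, a contradiction.

(b) If $x$ serves the turn, then $x^{t-1}+e_i=x^t\le x$ is feasible.
Conversely, if $x^{t-1}+e_i\le c^t$ is feasible, then (a) gives $|x^t|>|x^{t-1}|$, so $x$ serves the turn.
\end{proof}

\section{Resource-Monotonicity}
\label{sec:resource}

Our first property concerns a change in the supply of goods.

\begin{definition}[Resource-monotonicity]
A rule is \emph{resource-monotone} if adding a good to an instance never lowers the utility of any agent.
\end{definition}

We prove a comparison that will also give population-monotonicity: an agent does at least as well with fewer competitors as with fewer goods.

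\begin{lemma}
\label{lem:compare}
Given an instance $\cI$, obtain $\cI_1$ by deleting a set of agents, and $\cI_2$ by deleting a set of goods; either set may be empty.
If $x$ and $y$ are the outcomes of $\cI_1$ and $\cI_2$, respectively, then $x_i\ge y_i$ for every agent $i$ of $\cI_1$.
\end{lemma}

\begin{proof}
Instead of deleting an agent, we may set her valuation to zero, and instead of deleting a set $T$ of goods, we may replace each $v_j$ by $X\mapsto v_j(X\setminus T)$.
Apart from coordinates that are always zero, this changes neither the feasible vectors nor their ranking.
All three instances then have the same sequence of turns, and every non-redundant allocation of $\cI_1$ or $\cI_2$ is non-redundant in $\cI$.

Suppose that $x_i<y_i$, and let $t$ be the turn $(i,x_i+1)$, which is served by $y$ but not by $x$.
Let $\cA$ realize $x^{t-1}$ in $\cI_1$, and let $\cB$ realize $y^t$ in $\cI_2$.
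Applying Lemma~\ref{lem:merge} in $\cI$, we get an allocation $\cD$ that realizes a vector $d$ with $x^{t-1}\le d\le c^t$.

If $d_i=c^t_i$, then $x^{t-1}+e_i\le d$.
Since $x^{t-1}+e_i$ is zero on the deleted agents, it is feasible in $\cI_1$, contrary to Lemma~\ref{lem:greedy}(b).
Hence $d\le c^{t-1}$.
Now keep in $\cD$ only the goods that $\cB$ allocates, all of which are present in $\cD$.
The result realizes, in $\cI_2$, a vector that is at most $c^{t-1}$ and has sum $|y^t|>|y^{t-1}|$.
This contradicts Lemma~\ref{lem:greedy}(a).
\end{proof}

\begin{theorem}
\label{thm:resource}
For matroid-rank valuations and concave $f$, the rule \ruletie{} is resource-monotone.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compare} to the larger instance, deleting no agent and deleting the added good.
\end{proof}

\section{Algorithm}
\label{sec:algo}

Lemma~\ref{lem:greedy}(b) reduces the computation of the outcome to a sequence of feasibility tests.
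Each test is a step of the matroid partition algorithm \citep{Edmonds65,Knuth73}, whose standard proof we include.

\begin{lemma}
\label{lem:test}
Given an agent $i$ and a non-redundant allocation $\cA$ realizing $p$, one can decide in $O(m^2+n)$ time whether $q=p+e_i$ is feasible, and if so, find an allocation realizing it.
\end{lemma}

\begin{proof}
Add to $A_i$ a dummy good $s\notin G$ whose marginal value to $i$ is always $1$.
The bundles are now independent with sizes $q$, and we want to get rid of $s$.
For each agent $j$, each $g\in A_j$, and each $h\in G-g$, draw an edge $g\to h$ if $v_j(A_j-g+h)=|A_j|$.
Building this graph and searching it from $s$ by breadth-first search fits within the time bound.

Suppose first that an unallocated good is reachable, and let $s=g_0,g_1,\dots,g_r$ be a shortest path to one.
This path has no \emph{shortcut}, i.e., no edge $g_k\to g_\ell$ with $\ell>k+1$.
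Let the owner $j$ of $g_{r-1}$ exchange it for $g_r$, which preserves sizes and independence.
If $r=1$, we are done.
Otherwise, we claim that the edges leaving each $g\in\{g_0,\dots,g_{r-2}\}$ are unchanged.
This is clear unless $j$ owns $g$.
In that case, let $X$ and $X'$ be $j$'s bundle without $g$ before and after the exchange.
Both are independent subsets of $X+g_r$ of the same size, and $v_j(X+g_r)=|X|$ because there was no edge $g\to g_r$.
By submodularity, $v_j(X+h)=v_j(X+g_r+h)=v_j(X'+h)$ for all $h$, which proves the claim.
So $g_0,\dots,g_{r-1}$ is again a path without shortcuts that ends at an unallocated good, and we repeat until $s$ is released.

Suppose next that the set $R$ of goods reachable from $s$, including $s$, contains only allocated goods, and let $S$ be the set of their owners.
We claim that $v_j(G\setminus R)\le|A_j\setminus R|$ for all $j\in S$.
If not, then $(A_j\setminus R)+h$ is independent for some $h\in G\setminus(R\cup A_j)$.
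Augmenting this set from $A_j$ up to size $|A_j|$ gives an independent set $A_j-g+h$ with $g\in R$, so an edge leaves $R$, which is impossible.
Consequently, any non-redundant allocation of $G$ gives the agents in $S$ at most
\[
(|R|-1)+\sum_{j\in S}|A_j\setminus R|=\sum_{j\in S}q_j-1
\]
goods in total, and $q$ is not feasible.
\end{proof}

\begin{algorithm}[ht]
\caption{Computing \ruletie{}}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $\cA\leftarrow(\emptyset,\dots,\emptyset)$
\FOR{$t=1,\dots,nm$}
\STATE Let $i$ be the agent to whom turn $t$ belongs.
\STATE If $(|A_1|,\dots,|A_n|)+e_i$ is feasible, replace $\cA$ by an allocation realizing it (Lemma~\ref{lem:test}).
\ENDFOR
\STATE \textbf{return} $\cA$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:algo}
For matroid-rank valuations and concave $f$, Algorithm~\ref{alg:main} returns an \ruletie{} allocation in $O(mn(m^2+n))$ time.
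\end{theorem}

\begin{proof}
Let $x$ be the outcome.
By Lemma~\ref{lem:greedy}(b) and induction, $\cA$ realizes $x^t$ after iteration $t$, so it realizes $x$ at the end.
Each iteration finds its turn by comparing the next turns of the $n$ agents, and then uses Lemma~\ref{lem:test} once.
\end{proof}

This matches the running time obtained by \citet{SuksompongTe23}.

\section{Population- and Weight-Monotonicity}
\label{sec:population}

We now vary the agents and their entitlements.
A new agent may take any position in the tie-breaking order, as long as the original agents keep their relative order.

\begin{definition}[Population-monotonicity]
A rule is \emph{population-monotone} if adding an agent to an instance never raises the utility of any original agent.
\end{definition}

\begin{theorem}
\label{thm:population}
For matroid-rank valuations and concave $f$, the rule \ruletie{} is population-monotone.
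\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compare} to the larger instance, deleting the added agent and deleting no good.
\end{proof}

\begin{definition}[Weight-monotonicity]
A rule is \emph{weight-monotone} if raising the weight of one agent never lowers her utility.
\end{definition}

As \citet{SuksompongTe23} observed, concavity plays no role for this property.
The following proof is a short form of theirs.

\begin{theorem}
\label{thm:weight}
For matroid-rank valuations and any strictly increasing $f$, the rule \ruletie{} is weight-monotone.
\end{theorem}

\begin{proof}
Let $x$ and $y$ be the outcomes before and after $w_i$ is raised by $\delta>0$.
Neither feasibility nor criteria (i) and (ii) involve the weights, so $P(x)=P(y)$.
If $i$ is not in this set, then $x_i=y_i=0$.
Otherwise, let $W$ denote welfare under the original weights.
Criterion (iii) gives $W(x)\ge W(y)$ and $W(y)+\delta f(y_i)\ge W(x)+\delta f(x_i)$, where all terms are finite.
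Hence $f(y_i)\ge f(x_i)$, and so $y_i\ge x_i$.
\end{proof}

\section{Group-Strategyproofness}
\label{sec:gsp}

It remains to rule out profitable misreports by coalitions.

\begin{definition}[Group-strategyproofness]
Let $C\subseteq N$ be nonempty, let $\mathbf{v}$ and $\mathbf{v}'$ be valuation profiles that agree outside $C$, and let $\cA$ and $\cB$ be the allocations that a rule returns for them, respectively.
The rule is \emph{group-strategyproof} if, in every such situation, some $j\in C$ has $v_j(B_j)\le v_j(A_j)$.
\end{definition}

\citet{SuksompongTe23}, following \citet{BarmanVe22}, establish this property by performing exchanges in both allocations and comparing the marginal welfare of three agents.
With a common sequence of turns, it is enough to examine one turn.

\begin{theorem}
\label{thm:gsp}
For matroid-rank valuations and concave $f$, the rule \ruletie{} is group-strategyproof.
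\end{theorem}

\begin{proof}
Let $x$ and $y$ be the outcomes under $\mathbf{v}$ and $\mathbf{v}'$, and let $\cB$ be the allocation returned under $\mathbf{v}'$.
Suppose for a contradiction that
\begin{equation}
\label{eq:spare}
y_j=|B_j|\ge v_j(B_j)\ge x_j+1\qquad\text{for all } j\in C.
\end{equation}
Then $x\ne y$, so there is a first turn $t$ with $x^t\ne y^t$.
Let $i$ be its agent, and put $p=x^{t-1}=y^{t-1}$ and $q=p+e_i$.
Exactly one of $x$ and $y$ serves this turn, so by Lemma~\ref{lem:greedy}(b), $q$ is feasible under exactly one of the two profiles.
We show that it is feasible under both.

\begin{description}
\item[Case 1: $q=y^t$.]
Under $\mathbf{v}$, the allocation $\cB$ gives each $j\notin C$ the value $y_j\ge q_j$.
By \eqref{eq:spare}, it gives each $j\in C$ a value of at least $x_j+1\ge p_j+1\ge q_j$.
So $q$ is feasible under $\mathbf{v}$ as well.

\item[Case 2: $q=x^t$.]
Restrict attention to the agents outside $C$, whose valuations are the same in both profiles.
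For these agents, some allocation realizes $q$ because $q\le x$, and some allocation $\cB'$ with $B'_j\subseteq B_j$ realizes $p$ because $p\le y$.
By Lemma~\ref{lem:merge}, they can realize $q$ using all goods of $\cB'$, and therefore using at most one other good.
Each $j\in C$ can then keep all but at most one good of $B_j$, which by \eqref{eq:spare} leaves her a reported value of at least $y_j-1\ge x_j\ge q_j$.
So $q$ is feasible under $\mathbf{v}'$ as well. \qedhere
\end{description}
\end{proof}

Case~2 replaces the step of \citet{SuksompongTe23} in which an augmenting path is stopped on reaching a good held by the coalition.
It relies on every member gaining strictly.
This is unavoidable, since the variant of the property that allows some members to be indifferent already fails for binary additive valuations \citep{SuksompongTe22}.

\section{Conclusion}

We have derived the monotonicity, incentive, and computational guarantees of \citet{SuksompongTe23} by viewing \ruletie{} as a greedy rule along a picking sequence.
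One merging lemma justifies this view, and one further use of it gives each of the comparison of instances and group-strategyproofness.

The objective enters the proofs of Theorems~\ref{thm:algo} and~\ref{thm:gsp} only through Lemma~\ref{lem:prefer}.
These theorems therefore hold for any strict ranking of utility vectors that satisfies that lemma for an efficiently computable sequence of turns that is independent of the valuations and lists each agent's turns in order.
It would be interesting to know which group-strategyproof and monotone rules for matroid-rank valuations arise in this way.

\end{document}
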